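\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\cpc}{Cap}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Counting Young tableaux of a given shape and content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Gaussian formula determines the Kostka number $K_{\lambda\mu}$ up to a factor $\exp(O(m\log\log m))$, where $\lambda$ and $\mu$ have $m$ parts of arbitrary size. This gives a deterministic algorithm that approximates every Kostka number within such a factor in time polynomial in the binary length of the input. The error in the known capacity bound grows with the parts, and even for volumes of Kostka polytopes the known factor was $\exp(O(m\log m))$. The proof rests on a local limit estimate for the content of a random tableau that holds uniformly over all shapes.
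\end{abstract}
\maketitle

\section{Introduction}

Let $\lam=(\lam_1\ge\dots\ge\lam_m\ge0)$ be a partition of $N$ and let $\mu\in\Z_{\ge0}^m$ have sum $N$. The \emph{Kostka number} $K_{\lam\mu}$ counts the semistandard Young tableaux of shape $\lam$ in which $i$ appears $\mu_i$ times. It is the multiplicity of the weight $\mu$ in the irreducible representation of $GL_m$ with highest weight $\lam$, and it is the coefficient of $x^\mu$ in the Schur polynomial $s_\lam(x_1,\dots,x_m)$. Narayanan~\cite{Nar} proved that computing it is $\#\mathrm P$-complete.

We have $K_{\lam\mu}>0$ exactly when, for each $k<m$, the $k$ largest entries of $\mu$ have sum at most $\lam_1+\dots+\lam_k$. If one of these inequalities is tight, then $K_{\lam\mu}$ is a product of two Kostka numbers with $k$ and $m-k$ parts. It therefore suffices to study \emph{interior} pairs $(\lam,\mu)$, those for which $m\ge2$ and all the inequalities are strict.

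An immediate upper bound on $K_{\lam\mu}$ is the \emph{capacity}
\[
\cpc(\lam,\mu)=\inf_{h\in\R^m}e^{-\mu\cdot h}s_\lam(e^{h_1},\dots,e^{h_m}).
\]
Huh, Matherne, M\'esz\'aros and St.~Dizier~\cite{HMMS} showed that normalized Schur polynomials are Lorentzian. Br\"and\'en, Leake and Pak~\cite{BLP}, extending a method of Gurvits~\cite{Gur}, bounded the coefficients of such polynomials from below. Together these results give the following.

\begin{theorem}[\cite{BLP,HMMS}]\label{thmCap}
For all $\lam$ and $\mu$,
\[
\cpc(\lam,\mu)\prod_{i=1}^m\frac1{e(1+\mu_i)}\le K_{\lam\mu}\le\cpc(\lam,\mu).
\]
\end{theorem}

The ratio of the two sides is unbounded even for fixed $m$, and it can be $\exp(\Theta(m\log m))$ when the parts are polynomial in $m$.

The number $K_{\lam\mu}$ also counts the lattice points of a polytope of Gelfand--Tsetlin patterns, called the Kostka polytope. Narayanan and Srivastava~\cite{NS} studied the corresponding volume.

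\begin{theorem}[Narayanan and Srivastava]\label{thmNS}
For interior pairs whose parts are bounded by a polynomial in $m$, the volume of the Kostka polytope can be approximated within a factor $\exp(O(m\log m))$ in deterministic polynomial time.
\end{theorem}

These results leave open whether the Kostka numbers themselves can be approximated in deterministic polynomial time within a factor that depends only on $m$. We show that they can, with a factor smaller than that of Theorem~\ref{thmNS}. Throughout, $L_m=\log\log(m+2)$, and $C,c$ denote positive absolute constants that may change from line to line.

\begin{theorem}\label{thmAlg}
There is a deterministic algorithm that, given $\lam$ and $\mu$, runs in time polynomial in $m$ and $\log(N+2)$ and outputs a number $\widehat K$ with
\[
e^{-CmL_m}\widehat K\le K_{\lam\mu}\le e^{CmL_m}\widehat K.
\]
\end{theorem}

The algorithm evaluates a formula. For an interior pair the infimum defining the capacity is attained at a unique $h$ with $h_m=0$. Choose a tableau of shape $\lam$ with probability proportional to $e^{h\cdot Y}$, where $Y\in\Z^m$ is its content. Then $\E Y=\mu$ and
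\begin{equation}\label{eqIdentity}
K_{\lam\mu}=\cpc(\lam,\mu)\,\P(Y=\mu).
\end{equation}
Let $\Sigma$ be the covariance matrix of $(Y_1,\dots,Y_{m-1})$. Our main result estimates the probability in~\eqref{eqIdentity}.

\begin{theorem}\label{thmMain}
For every interior pair $(\lam,\mu)$,
\[
e^{-Cm}\frac{\cpc(\lam,\mu)}{\sqrt{\det(I+\Sigma)}}\le K_{\lam\mu}\le e^{CmL_m}\frac{\cpc(\lam,\mu)}{\sqrt{\det(I+\Sigma)}}.
\]
\end{theorem}

No regularity is assumed. Parts may repeat or lie on many different scales, and $\mu$ may be next to the boundary. When $\mu$ is constant, so that $K_{\lam\mu}$ is the dimension of a zero weight space of $SL_m$, the formula is explicit.

\begin{cor}\label{corZero}
Suppose that $m$ divides $N$, let $\mu=(N/m,\dots,N/m)$, and put $\omega=\sum_i(\lam_i-N/m)^2+\sum_i(m+1-2i)\lam_i$. Then
\[
K_{\lam\mu}=e^{O(mL_m)}\Big(1+\frac{\omega}{m^2}\Big)^{-(m-1)/2}\prod_{i<j}\frac{\lam_i-\lam_j+j-i}{j-i}.
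\]
\end{cor}

The lower bound in Theorem~\ref{thmMain} is best possible up to the value of $C$. For $\lam=(m,0,\dots,0)$ and $\mu=(1,\dots,1)$ we have $K_{\lam\mu}=1$, while the formula gives $(4/\sqrt3+o(1))^m$. The upper bound falls short of a simply exponential estimate by the factor $L_m$ in the exponent, and we do not know whether this factor can be removed.

\subsection{Methods: maximum entropy, negative correlation, and log-concavity}

Identity~\eqref{eqIdentity} is an instance of the maximum entropy method of Barvinok and Hartigan~\cite{BH}. In that method the probability is usually estimated by Fourier inversion, using independence and bounds on the spectrum of the covariance matrix. We have neither, and we use convexity instead.

For the lower bound we show that the coordinates of $Y$ are negatively correlated, so that their covariance matrix is the Laplacian of a weighted graph. By the theorem of Batson, Spielman and Srivastava~\cite{BSS}, this graph can be replaced by one with $O(m)$ edges. We write $Y-\mu$ as the divergence of a random flow on these edges and remove the edges one at a time by Gurvits's induction~\cite{Gur}.

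For the upper bound we must show that the law of $Y$ has no spike at $\mu$. The Harish-Chandra--Itzykson--Zuber formula shows that this law becomes log-concave after smoothing at scale $\sqrt m$. The Lorentzian property gives log-concavity in a window of width $w$ after smoothing at scale $\sqrt w$. We use it to pass between scales $1$ and $\sqrt m$ in $O(L_m)$ steps. Each step needs many nearby points at which the law is not too small, and these come from the lower bound and an estimate of the entropy of $Y$.

Section~\ref{secPatterns} collects properties of the random tableau. We prove the lower bound in Section~\ref{secLower}, the entropy estimate in Section~\ref{secEntropy}, and the upper bound in Section~\ref{secUpper}. Section~\ref{secAlg} contains the proofs of Theorem~\ref{thmAlg} and Corollary~\ref{corZero}.

\section{Random Gelfand--Tsetlin patterns}\label{secPatterns}

Fix an interior pair. Put $n=m-1$, and let $p$ be the mass function of $X=(Y_i-\mu_i)_{i\le n}\in\Z^n$. We write
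\[
D=I+\Sigma,\qquad \Gamma=\tfrac12\log\det D,\qquad \|x\|^2=x^TD^{-1}x.
\]
By~\eqref{eqIdentity}, Theorem~\ref{thmMain} states that $-Cm\le\log p(0)+\Gamma\le CmL_m$. We use $H$ for entropy (differential entropy for continuous variables) and $\KL$ for relative entropy.

Let $\nu^k\in\Z^k$ be the shape formed by the entries at most $k$ of the random tableau. The rows $\nu^1,\dots,\nu^m=\lam$ form a Gelfand--Tsetlin pattern: $\nu^{k+1}_i\ge\nu^k_i\ge\nu^{k+1}_{i+1}$. We have $Y_k=|\nu^k|-|\nu^{k-1}|$, and in particular $Y_1$ is a single entry of the pattern. We use two standard facts.

\emph{Symmetry.} Given $\nu^k,\dots,\nu^m$, the first $k$ rows form the random pattern with shape $\nu^k$ and parameters $h_1,\dots,h_k$. Schur polynomials are symmetric, so permuting $h_1,\dots,h_k$ changes the joint law of $(Y_1,\dots,Y_k,\nu^k)$ only by the same permutation of the $Y_i$.

\emph{Monotonicity.} Patterns are closed under entrywise maxima and minima, and their weights are log-linear. By the FKG and Holley inequalities~\cite{FKG,Hol}, increasing functions of the pattern are positively correlated, and the mean of each entry is nondecreasing in the top row. By symmetry, $\E[Y_i\mid\nu^k]$ is a nondecreasing function of $\nu^k$ for every $i\le k$.

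\begin{lemma}\label{lemNeg}
For $i\ne j$, the number $\kappa_{ij}:=-\Cov(Y_i,Y_j)$ is nonnegative.
\end{lemma}

\begin{proof}
Fix $y_3,\dots,y_m>0$ and write $s(u,v)=s_\lam(u,v,y_3,\dots,y_m)$. Covariances are second derivatives of $\log s_\lam(e^h)$. It is therefore enough to show that $\phi(u)=s(u,v)/s(u,v')$ is nonincreasing on $(0,\infty)$ when $v>v'>0$.

Let $\ell_j=\lam_j+m-j$. By the bialternant formula, $Q_v(u)=(u-v)s(u,v)\prod_i(u-y_i)$ is a linear combination of $u^{\ell_1},\dots,u^{\ell_m}$ with nonzero coefficients. For real $t$, put $A=Q_v-tQ_{v'}$ and $B=v'Q_v-tvQ_{v'}$. Then
\begin{equation}\label{eqDescartes}
uA(u)-B(u)=\big(s(u,v)-t\,s(u,v')\big)(u-v)(u-v')\prod_{i=3}^m(u-y_i).
\end{equation}
Let $A_j,B_j$ be the coefficients of $u^{\ell_j}$. For all but finitely many $t$, every $A_j$ is nonzero. Since $A$ has at least $m-2$ positive roots, Descartes' rule shows that at most one pair $A_j,A_{j+1}$ has equal signs. Hence the sequence
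\[
A_1,\,-B_1,\,A_2,\,-B_2,\,\dots,\,A_m,\,-B_m
\]
has at most $m+1$ sign changes. The coefficients of $uA-B$ are obtained from this sequence by adding adjacent terms whose exponents coincide, which creates no sign change. Thus~\eqref{eqDescartes} either vanishes identically or has at most $m+1$ positive roots, counted with multiplicity. The linear factors account for $m$ of them.

It follows that $\phi$ is constant or takes all but finitely many values at most once. Being continuous, it is monotone. Its limits at $0$ and $\infty$ are $s_\alpha(v,y)/s_\alpha(v',y)$ with $\alpha=(\lam_1,\dots,\lam_{m-1})$ and $\alpha=(\lam_2,\dots,\lam_m)$ respectively. The derivative of $\log s_\alpha(v,y)$ in $\log v$ is the mean of a pattern entry, so it is nondecreasing in $\alpha$ (this monotonicity of Schur ratios also appears in~\cite{KT}). The first limit is therefore at least the second.
\end{proof}

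Since $\sum_iY_i$ is constant, $\Cov(Y)$ is the Laplacian $\mathcal L$ of the graph on $[m]$ with edge weights $\kappa_{ij}$. For distinct $j,k$ with $j<k$, monotonicity and the law of total covariance give $\E\Cov(Y_j,Y_k\mid\nu^k)\le-\kappa_{jk}$. The sum $Y_1+\dots+Y_k$ is determined by $\nu^k$, so
\begin{equation}\label{eqBack}
\sigma_k^2:=\E\Var(Y_k\mid\nu^k)\ \ge\ d_k:=\sum_{j<k}\kappa_{jk}.
\end{equation}

We also need the Lorentzian polynomials of Br\"and\'en and Huh~\cite{BHuh}. Call a finitely supported $f:\Z^n\to\R_{\ge0}$ \emph{Lorentzian} if the polynomial
\[
\sum_yf(y)\frac{t^{y+\beta}}{(y+\beta)!}\,\frac{t_m^{d-|y+\beta|}}{(d-|y+\beta|)!},\qquad t=(t_1,\dots,t_n),
\]
is Lorentzian for some $\beta$ and $d$ that make all its exponents nonnegative. A \emph{root} is a vector $\pm e_i$ or $e_i-e_j$ in $\Z^n$, with $i\neq j$. Log-concave sequences are understood to have no internal zeros. The properties we use are the following.
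\begin{enumerate}
\item[(L1)] The function $p$ is Lorentzian~\cite[Theorem 1]{HMMS}.
\item[(L2)] A finite log-concave sequence placed on the multiples of a root is Lorentzian. Conversely, a Lorentzian function is log-concave along every line parallel to a root~\cite[Example 2.26, Proposition 4.4]{BHuh}.
\item[(L3)] Convolutions of Lorentzian functions are Lorentzian, and the exponent of any variable above may be increased by a constant~\cite[Corollary 3.8]{BHuh}.
\item[(L4)] A Lorentzian polynomial and all its nonzero partial derivatives are log-concave on the positive orthant~\cite[Theorem 2.30]{BHuh}.
\end{enumerate}

\section{The lower bound}\label{secLower}

The lower bound in Theorem~\ref{thmMain} is the case $f=p$, $Z=X$ of the next lemma, since $\E\|X\|^2\le n$.

\begin{lemma}\label{lemLower}
Let $f$ be a Lorentzian probability mass function, and let $Z$ be a random point of its support with $\E Z=z\in\Z^n$. Then
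\[
\log f(z)\ge-\Gamma-\KL(Z\,\|\,f)-\E\|Z-z\|^2-Cm.
\]
\end{lemma}

We deduce it from a substitute for Jensen's inequality.

\begin{lemma}\label{lemJensen}
Let $f$ be Lorentzian and let $A$ be a matrix whose columns $a_1,\dots,a_k$ are roots. Let $\gamma=\gamma_1\times\dots\times\gamma_k$, where $\gamma_s$ is the probability measure on $\Z$ proportional to $e^{-t^2/\tau_s^2}$. If $U\in\Z^k$ has mean zero and finite second moments, then for every $z\in\Z^n$,
\[
\log f(z)\ge\E\log f(z+AU)-\KL(U\,\|\,\gamma).
\]
\end{lemma}

\begin{proof}
If $(b_t)$ is a bounded log-concave sequence, then
\begin{equation}\label{eqOneStep}
\inf_{\theta\in\R}\sum_t\gamma_s(t)e^{\theta t}b_t\le b_0.
\end{equation}
Indeed, if $b_0>0$, a supporting line of $\log b_t$ gives $\theta$ with $e^{\theta t}b_t\le b_0$ for all $t$. If $b_0=0$, the support lies on one side of $0$, and we let $\theta$ tend to infinity with the opposite sign.

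Set $f_0=f$ and $f_s(y)=\sum_t\gamma_s(t)e^{\theta_st}f_{s-1}(y+ta_s)$. By (L2) and (L3), each $f_s$ is a bounded increasing limit of Lorentzian functions, so it is log-concave along roots. Given $\delta>0$, use~\eqref{eqOneStep} to choose $\theta_1,\theta_2,\dots$ in turn so that $f_s(z)\le f_{s-1}(z)+\delta$. The Gibbs variational inequality gives
\[
\log(f(z)+k\delta)\ge\log f_k(z)\ge\E\log f(z+AU)+\theta\cdot\E U-\KL(U\,\|\,\gamma).
\]
Now use $\E U=0$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemLower}]
By Lemma~\ref{lemNeg}, $D$ is a nonnegative combination of matrices $aa^T$ with $a$ a root. By~\cite{BSS}, some nonnegative combination of $k\le4n$ of these matrices lies between $D$ and $9D$. Add $1$ to each of its $k$ coefficients. This gives roots $a_s$ and numbers $\tau_s\ge1$ such that $D'=\sum_s\tau_s^2a_sa_s^T$ satisfies $D'\succeq D$ and $\tr(D^{-1}D')\le17n$. In particular $\det D'\le17^n\det D$.

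Let $A$ have columns $a_s$ and let $T=\operatorname{diag}(\tau_s^2)$. Let $G$ be a centered Gaussian vector with covariance $T$, conditioned on $AG=0$ and independent of $Z$. The vector
\[
V=TA^T(D')^{-1}(Z-z)+G
\]
satisfies $AV=Z-z$, $\E V=0$ and $\E\sum_sV_s^2/\tau_s^2\le\E\|Z-z\|^2+k$. The matrix $A$ is totally unimodular, so the polytope
\[
\{u:Au=Z-z,\ \lfloor V\rfloor\le u\le\lceil V\rceil\}
\]
has integer vertices. Let $U$ be a random vertex with conditional mean $V$. Then $\E U=0$ and $\E\sum_sU_s^2/\tau_s^2\le\E\|Z-z\|^2+2k$.

Let $S\subset[k]$ be the complement of a basis of columns of $A$. The map $u\mapsto(u_S,Au)$ has determinant $\pm1$, so $\det\Cov(G_S)=\det T/\det D'$. Given $U$, the vector $V_S$ lies in a cube of side $2$. Hence
\[
H(U\mid Z)\ge H(G_S)-(k-n)\log2\ge\sum_s\log\tau_s-\tfrac12\log\det D'.
\]
We have $H(U)=H(Z)+H(U\mid Z)$ and $\sum_te^{-t^2/\tau_s^2}\le3\tau_s$. Therefore
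\[
\KL(U\,\|\,\gamma)\le-H(Z)+\Gamma+\E\|Z-z\|^2+Cm.
\]
Since $z+AU=Z$, Lemma~\ref{lemJensen} completes the proof.
\end{proof}

\section{The entropy of the content}\label{secEntropy}

In this section we show that $Y$ has nearly the largest entropy its covariance allows.

\begin{theorem}\label{thmEntropy}
We have $H(Y)\ge\Gamma-CmL_m$.
\end{theorem}

The chain rule and the Markov property of the rows give $H(Y)\ge\sum_kH(Y_k\mid\nu^k)$ for every labelling of the coordinates. Also $\det D\le\det(I+\mathcal L)$ by interlacing. The theorem thus follows from two lemmas.

\begin{lemma}\label{lemRow}
For each $k$, we have $H(Y_k\mid\nu^k)\ge\frac12\log(1+\sigma_k^2)-C$.
\end{lemma}

\begin{lemma}\label{lemOrder}
The coordinates can be labelled so that
\[
\log\det(I+\mathcal L)\le\sum_k\log(1+\sigma_k^2)+CmL_m.
\]
\end{lemma}

For the first we use the discrete Pr\'ekopa--Leindler inequality of Halikias, Klartag and Slomka~\cite{HKS}. It states that if $f_1,\dots,f_4:\Z^d\to\R_{\ge0}$ satisfy
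\[
f_1(x)f_2(y)\le f_3\big(\lfloor\tfrac{x+y}2\rfloor\big)f_4\big(\lceil\tfrac{x+y}2\rceil\big)\quad\text{for all }x,y,
\]
then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.

\begin{proof}[Proof of Lemma~\ref{lemRow}]
The case $k=1$ is trivial. For $k\ge2$, let $q(t,\nu)=\P(Y_k=t,\ \nu^k=\nu)$. After exchanging $h_1$ and $h_k$, this is the joint law of the first and $k$th rows of a pattern. The floor and ceiling of the average of two patterns are patterns with the same product of weights. Applying the inequality above to the remaining rows gives
\begin{equation}\label{eqMid}
q(t,\nu)\,q(t',\nu')\le q\big(\lfloor\tfrac{t+t'}2\rfloor,\nu^-\big)\,q\big(\lceil\tfrac{t+t'}2\rceil,\nu^+\big),
\end{equation}
where $\nu^-$ and $\nu^+$ are the floor and ceiling of $(\nu+\nu')/2$. In particular, $q(\cdot,\nu)$ is log-concave.

For each $\nu$, rank the integers $t$ by decreasing $q(t,\nu)$, breaking ties so that initial segments are intervals. Let $q_r(\nu)$ be the value at rank $r$, and let $a_r=\sum_\nu q_r(\nu)$. The sequence $a_r$ is nonincreasing and has sum $1$.

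In~\eqref{eqMid}, let $t$ have rank $1$ for $\nu$, and let $t'$ run over the first $4r$ ranks for $\nu'$. Each rounding map is at most two-to-one. Thus for some $t'$ both rounded averages have rank at least $r$, and
\[
q_1(\nu)\,q_{4r}(\nu')\le q_r(\nu^-)\,q_r(\nu^+).
\]
A second application of~\cite{HKS} gives $a_1a_{4r}\le a_r^2$. For $r_0=\lceil2/a_1\rceil$ we have $a_{r_0}\le a_1/2$, and so $a_{4^jr_0}\le2^{-2^j}a_1$ for all $j\ge0$. The integer of rank $r$ is within distance $r-1$ of the integer of rank $1$. Hence
\[
1+\sigma_k^2\le\sum_rr^2a_r\le Ca_1^{-2}.
\]
Finally, $H(Y_k\mid\nu^k)\ge-\E\log\max_t\P(Y_k=t\mid\nu^k)\ge-\log a_1$ by Jensen's inequality.
\end{proof}

For Lemma~\ref{lemOrder} we need a second bound on $\sigma_k$, to be used at a few vertices in place of~\eqref{eqBack}.

\begin{lemma}\label{lemJump}
If $k$ is joined to some $j<k$ by a path whose edge weights are all at least $t$, then $1+t\le Cm^2(1+\sigma_k^2)$.
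\end{lemma}

\begin{proof}
Given $\nu^2$, the variable $Y_1$ has law proportional to $e^{ay}$ on an integer interval of length $\ell=\nu^2_1-\nu^2_2\ge|Y_1-Y_2|$, where $a=h_1-h_2$. This law has variance at most $a^{-2}$. When $|a|\le1$, its variance is at least $c\min(\ell^2,a^{-2})$. By~\eqref{eqBack} and symmetry, the upper bound gives $\kappa_{uv}\le(h_u-h_v)^{-2}$ for all $u\ne v$.

We may assume $t\ge m^2$. Summing along the path gives $|h_j-h_k|\le m/\sqrt t\le1$. Put $Z=Y_j-Y_k$. Permute the first $k$ coordinates so that $j$ and $k$ come first, and condition further on the second row. The lower bound on the variance gives
\[
\sigma_k^2\ge c\,\E\min(Z^2,\,t/m^2).
\]
By Lemma~\ref{lemNeg}, $\E Z^2\ge\Var Y_j+\Var Y_k\ge t$. Each $Y_i$ has a log-concave law, by~\eqref{eqMid} for the top row, so its fourth central moment is at most $C(1+\Var Y_i)^2$. Thus $\E Z^4\le C(\E Z^2)^2$. The Paley--Zygmund inequality gives $\P(Z^2\ge t/2)\ge c$, and the lemma follows.
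\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemOrder}]
For $s>0$, an \emph{$s$-cluster} is a component of the graph of edges with weight at least $s$. Any two clusters are nested or disjoint. Let $b=\lceil\log m\rceil+1$, and call a cluster \emph{large} if it has at least $b$ vertices and \emph{small} otherwise. Choose one \emph{seed} in each minimal large cluster. There are at most $m/b$ seeds, and every large cluster contains one.

List the seeds first. Then repeatedly list the vertex with the greatest total weight to those already listed, as in the maximum adjacency ordering of Nagamochi and Ibaraki~\cite{NI}. Let $T$ be the set of non-seeds and $\mathcal L_T$ the corresponding principal submatrix. Taking successive Schur complements gives
\[
\det(I+\mathcal L)=\det(I+\mathcal L_T)\prod_{k\notin T}\min\big\{\theta^T(I+\mathcal L)\theta:\ \theta_k=1,\ \theta_j=0\text{ for }j<k\big\}.
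\]
For a seed $k$, let $t$ be the largest number whose cluster at $k$ contains an earlier vertex, with $t=0$ if there is none. Take $\theta$ to be the indicator of the vertices reachable from $k$ along edges of weight greater than $t$. The $k$th factor is at most $m+m^2t$, which is at most $Cm^4(1+\sigma_k^2)$ by Lemma~\ref{lemJump}. The factors $Cm^4$ have product at most $e^{Cm}$.

For the non-seeds we use
\begin{equation}\label{eqResolvent}
\log\det(I+\mathcal L_T)=\int_1^\infty\tr\big(\mathcal L_T(tI+\mathcal L_T)^{-1}\big)\frac{dt}t.
\end{equation}
Fix $t$ and put $s=t/b^2$. Let $k_1<\dots<k_r$ be the indices in $T$ with $d_k<s$, and put $k_{r+1}=m+1$. For $v$ in the block $[k_i,k_{i+1})$, let $\beta_v$ be the total weight from $v$ to $[1,k_i)$. Put $\beta_v=0$ for vertices in no block. The matrix in~\eqref{eqResolvent} is bounded above by both $I$ and $\mathcal L_T/t$. Compute its trace in an orthonormal basis containing the normalized indicators of the $r$ blocks. This shows that the trace is at most
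\begin{equation}\label{eqTrace}
\#\{k\in T:d_k\ge s\}+\frac2t\sum_v\beta_v.
\end{equation}

By the choice of ordering, every $v\ge k_i$ has weight less than $s$ to $[1,k_i)$. Hence, for $v$ in the $i$th block, the $s$-cluster of $v$ lies in $[k_i,m]$. It contains no seed, so it is small. If $a<s$ is the largest weight of an edge leaving this cluster, then $\beta_v\le\min(s,ma)$. Each vertex belongs to at most $b$ small clusters. For a given vertex, each such cluster with $a>0$ contributes to~\eqref{eqResolvent} at most
\[
\int_a^\infty\frac{2\min(s,ma)}{b^2s}\,\frac{ds}s=\frac{2(1+\log m)}{b^2}\le\frac2b.
\]
The second term of~\eqref{eqTrace} therefore contributes at most $2m$. The first contributes at most $\sum_{k\in T}\log(1+d_k)+2m\log b$. Now apply~\eqref{eqBack}.
\end{proof}

\section{The upper bound}\label{secUpper}

We first find a large symmetric convex set near every point of which the lower bound holds. The use of sublevel sets of a logarithmic Laplace transform follows Klartag and Milman~\cite{KM}. We need three classical inequalities, all of which can be found in~\cite{AGM}. For a symmetric convex body $B\subset\R^n$ with polar $B^\circ$, the Bourgain--Milman and Santal\'o inequalities state that
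\[
(c/n)^n\le\vol(B)\vol(B^\circ)\le(C/n)^n.
\]
For any convex body, the Rogers--Shephard inequality gives $\vol(B-B)\le4^n\vol(B)$.

\begin{lemma}\label{lemBody}
There is a convex body $\mathcal K=-\mathcal K\subset\R^n$ with $\vol(\mathcal K)\ge e^{H(Y)-Cm}$ and the following property. Every $x\in\mathcal K$ has $\|x\|^2\le2n$, and there is $y\in\Z^n$ with $|y-x|_\infty\le2$ and $p(y)\ge e^{-\Gamma-Cm}$.
\end{lemma}

\begin{proof}
Let $\widetilde X$ be the sum of $X$ and an independent uniform point of $[-\frac12,\frac12]^n$. It has mean zero and entropy $H(Y)$, and $\E\|\widetilde X\|^2\le n$. Define
\[
\Lambda(\theta)=\log\E e^{\theta\cdot\widetilde X-\|\widetilde X\|^2},\qquad B=\{\Lambda\le n\},\qquad\mathcal K=\tfrac n2(B-B)^\circ.
\]
We have $\Lambda(0)\le0$, and $\Lambda\ge-n$ by Jensen's inequality. The convex set $B$ contains $0$ in its interior, and it is bounded because $p(0)>0$.

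Let $x\in\mathcal K$, so that $\theta\cdot x\le n/2$ on $B$. By convexity, $\Lambda(t\theta)\ge tn$ for $\theta\in\partial B$ and $t\ge1$. Hence $\theta\cdot x-\Lambda(\theta)$ attains its maximum, which is at most $2n$. At the maximizer, reweighting the law of $\widetilde X$ by $e^{\theta\cdot\widetilde X-\|\widetilde X\|^2-\Lambda(\theta)}$ gives a law $\pi$ with mean $x$ and
\[
\KL(\pi\,\|\,\widetilde X)+\E_\pi\|\widetilde X\|^2\le2n.
\]
In particular $\|x\|^2\le2n$.

Let $X'$ be the lattice point nearest to a sample from $\pi$, and let $z$ be a lattice point nearest to $x$. Since $|z-\E X'|_\infty\le1$, there is an independent $V\in\{-1,0,1\}^n$ such that $Z=X'+V$ has mean $z$. Let $f$ be the convolution of $p$ with the uniform measure on $\{-1,0,1\}^n$. It is Lorentzian by (L1)--(L3). We have $\KL(Z\,\|\,f)\le2n+n\log3$ by data processing, and $\E\|Z-z\|^2\le Cn$ because $D\succeq I$. Lemma~\ref{lemLower} gives $f(z)\ge e^{-\Gamma-Cm}$. As $f(z)$ is an average of values of $p$ near $z$, the required $y$ exists.

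It remains to bound the volume. Averaging over $g\in B$ shows that, for some $g$, the symmetric body $B_0=(B-g)\cap(g-B)$ has volume at least $2^{-n}\vol(B)$. Let $\psi(u)=\max_{\theta\in B_0}\theta\cdot u$. If $\theta_u$ attains this maximum, then $\frac12\theta_u+\frac12B_0\subset B_0$. So the average of $e^{\theta\cdot u}$ over $B_0$ is at least $2^{-n}e^{\psi(u)/2}$. Averaging $e^{\Lambda(g+\theta)}\le e^n$ over $B_0$ now gives
\[
\E\exp\big(g\cdot\widetilde X-\|\widetilde X\|^2+\psi(\widetilde X)/2\big)\le(2e)^n.
\]
By Jensen's inequality $\E\psi(\widetilde X)\le6n$. The Gibbs and Santal\'o inequalities yield
\[
H(Y)\le6n+\log\int e^{-\psi}=6n+\log\big(n!\vol(B_0^\circ)\big)\le Cn-\log\vol(B).
\]
Finally, $\vol(\mathcal K)\ge c^n/\vol(B)$ by the Bourgain--Milman and Rogers--Shephard inequalities.
\end{proof}

Next we define the smoothings of $p$. Let $g_j(t)=t^je^{-t}/j!$ for integers $j\ge0$ and real $t>0$, and let $g_j(t)=0$ otherwise. Then $g_j*g_k=g_{j+k+1}$ for $j,k\ge0$. By Stirling's formula, for $j$ larger than an absolute constant,
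\begin{equation}\label{eqStirling}
g_j(t)\ge\frac c{\sqrt j}\quad(|t-j|\le3\sqrt j),\qquad g_{j+y}(j)\le\frac C{\sqrt j}\,e^{-|y|/\sqrt j}\quad(y\in\Z).
\end{equation}
Fix a sufficiently large absolute integer $w_0$. For integers $w\ge w_0$ and $x\in\R^n$, put
\[
F_w(x)=\sum_yp(y)\prod_{i=1}^ng_{w+y_i}(w+x_i).
\]
We also write $\Gamma(r)=\frac12\log\det(I+r^{-2}\Sigma)$.

\begin{lemma}\label{lemSmooth}
Let $r=\sqrt w$.
\begin{enumerate}
\item[(a)] The function $F_w$ is log-concave.
\item[(b)] We have $F_w\ge e^{-n}F_w(0)$ on an axis-parallel cube of side $r$ with a vertex at $0$.
\item[(c)] If $w\ge m$, then $r^nF_w(0)\le e^{-\Gamma(r)+Cm}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the Lorentzian polynomial of $p$ with all $\beta_i\ge w$, and differentiate $\beta_i-w$ times in each $t_i$, $i\le n$. The result is log-concave on the positive orthant by (L4). Multiply by $e^{-t_1-\dots-t_m}$ and integrate over $t_m>0$. This gives $F_w$ at $x_i=t_i-w$, and it preserves log-concavity by Pr\'ekopa's theorem.

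(b) For $|x|\le r$ and $y\ge-w$,
\[
\frac{g_{w+y}(w+x)}{g_{w+y}(w)}=(1+x/w)^{w+y}e^{-x}\ge e^{-1}(1+x/w)^y.
\]
Let $\bar y$ be the mean of $y$ under weights proportional to the terms of $F_w(0)$. Jensen's inequality gives $F_w(x)\ge e^{-n}F_w(0)\prod_i(1+x_i/w)^{\bar y_i}$ for $|x|_\infty\le r$. Choose the cube on which $x_i\bar y_i\ge0$ for all $i$.

(c) Let $\mathcal P$ be the polytope of real patterns with top row $\ell_j=\lam_j+m-j$, and let $\operatorname{wt}(T)$ be the vector of differences of row sums of $T\in\mathcal P$. The Harish-Chandra--Itzykson--Zuber formula, in its Gelfand--Tsetlin form (see~\cite{Bar}), and the bialternant formula give
\[
\int_{\mathcal P}e^{\theta\cdot\operatorname{wt}(T)}\,dT=\frac{\det(e^{\theta_i\ell_j})}{\prod_{i<j}(\theta_i-\theta_j)}=s_\lam(e^\theta)\prod_{i<j}\int_0^1e^{t\theta_i+(1-t)\theta_j}\,dt.
\]
Suppose that $T$ has density proportional to $e^{h\cdot\operatorname{wt}(T)}$ on $\mathcal P$. The identity shows that $\operatorname{wt}(T)$ has the law of $Y$ plus independent random points of the segments $[e_i,e_j]$. By Pr\'ekopa's theorem, there is thus a centered $\xi\in\R^n$, independent of $X$, such that $X+\xi$ is log-concave and $\E|\xi_i|\le\sqrt m\le r$. By~\eqref{eqStirling} and Jensen's inequality,
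\[
F_w(0)\le C^nr^{-n}\,\E e^{-|X|_1/r}\le C^n(2r)^{-n}\,\E e^{-|X+\xi|_1/r}.
\]
Apart from $C^n$, the last expression is the density at $0$ of $X+\xi$ plus a vector of independent Laplace variables of scale $r$. This density is log-concave and has covariance at least $\Sigma+r^2I$. The slicing theorem of Klartag and Lehec~\cite{KLe} implies that a log-concave density on $\R^n$ with covariance $S$ is at most $C^n(\det S)^{-1/2}$. This proves (c).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thmMain}]
Call a set \emph{$s$-separated} if its points are more than $s$ apart in the sup norm. Let $M(s)$ be the largest size of an $s$-separated subset of $\mathcal K$. Then $\mathcal K$ is covered by $M(s)$ cubes of side $2s$ centered in $\mathcal K$, and so
\begin{equation}\label{eqPacking}
M(s)\ge(2s)^{-n}\vol(\mathcal K),\qquad M(s)\le(3s'/s)^nM(s')\quad(s\le s').
\end{equation}
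For $s\ge1$, the cubes of side $s$ centered at an $s$-separated subset are disjoint. By Lemma~\ref{lemBody} they lie in the ellipsoid $x^T(D+s^2I)^{-1}x\le Cn$. Comparing volumes gives
\begin{equation}\label{eqPackingTop}
M(s)\le e^{\Gamma(s)+Cm}.
\end{equation}

Starting from $w_0$, define
\[
r_j=\sqrt{w_j},\quad\eps_j=\frac1{\log w_j},\quad\rho_j=\frac{r_j}{\eps_j},\quad R_j=\lceil\eps_jw_j\rceil,\quad w_{j+1}=w_j+R_j^2+1.
\]
Since $w_0$ is large, we have $r_j\le R_j\le r_{j+1}$, $\rho_{j+1}\le Cw_j$ and $w_{j+1}\ge w_j^{3/2}$. Also $\eps_j\le\frac12$ and $\sum_j\eps_j\le C$. Let $J$ be the first index with $w_J\ge m$, so that $J\le CL_m$.

We compare consecutive scales. Fix $j<J$ and omit the subscript $j$. Some cube of side $2w$ with center $x_0\in\mathcal K$ contains at least $M(2\rho)/M(w)$ points of a $2\rho$-separated subset of $\mathcal K$. Apply the map $x\mapsto(x-x_0)/2$ to these points. Because $\mathcal K$ is symmetric and convex, we obtain a $\rho$-separated set $S\subset\mathcal K\cap[-w/2,w/2]^n$. By~\eqref{eqPacking},
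\[
|S|\ge c^nM(\rho_j)/M(\rho_{j+1}).
\]
By Lemma~\ref{lemBody} and~\eqref{eqStirling}, every $x\in S$ satisfies $r^nF_w(x)\ge e^{-\Gamma-Cm}$.

Let $Q$ be the cube from Lemma~\ref{lemSmooth}(b). The cubes $(1-\eps)Q+\eps x$, $x\in S$, are disjoint, have side at least $r/2$, and lie in $[-2R,2R]^n$. On each of them, log-concavity gives
\[
r^nF_w\ge\big(r^nF_w(0)\big)^{1-\eps}e^{-\eps\Gamma-Cm}.
\]
The convolution identity for the $g_k$ gives
\[
F_{w_{j+1}}(0)\ge\int F_w(x)\prod_ig_{R^2}(R^2+1-x_i)\,dx.
\]
On $[-2R,2R]^n$ the product is at least $(c/R)^n$. Restricting the integral to the cubes above, we obtain
\begin{equation}\label{eqStep}
r_{j+1}^nF_{w_{j+1}}(0)\ge\frac{M(\rho_j)}{M(\rho_{j+1})}\big(r_j^nF_{w_j}(0)\big)^{1-\eps_j}e^{-\eps_j\Gamma-Cm}.
\end{equation}

Now set
\[
v_j=\log\big(r_j^nF_{w_j}(0)\big)+\Gamma-\log\frac{M(\rho_0)}{M(\rho_j)}.
\]
By~\eqref{eqPacking}, the last logarithm is at most $Cm/\eps_j$. Hence~\eqref{eqStep} gives
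\[
v_{j+1}\ge(1-\eps_j)v_j-Cm.
\]
At the final scale, Lemma~\ref{lemSmooth}(c) and~\eqref{eqPackingTop}, with $M(\rho_J)\le M(r_J)$, give $v_J\le\Gamma-\log M(\rho_0)+Cm$. By~\eqref{eqPacking}, Lemma~\ref{lemBody} and Theorem~\ref{thmEntropy},
\[
v_J\le\Gamma-H(Y)+Cm\le CmL_m.
\]
Since $\prod_j(1-\eps_j)\ge c$, iterating backwards yields $v_0\le C(mL_m+mJ)\le CmL_m$. On the other hand, the term $y=0$ of $F_{w_0}(0)$ shows that $v_0\ge\log p(0)+\Gamma-Cm$. Thus $\log p(0)+\Gamma\le CmL_m$, as required.
\end{proof}

\section{Evaluating the formula}\label{secAlg}

\begin{proof}[Proof of Theorem~\ref{thmAlg}]
Sort $\mu$, test whether $K_{\lam\mu}=0$, and split the pair at every tight partial sum. Factors with one part equal $1$, and the errors in the logarithms of the other factors add. We may therefore assume that the pair is interior.

Let $\Phi(\theta)=\log s_\lam(e^\theta)-\mu\cdot\theta$. This function is convex and $2N$-Lipschitz in the sup norm. We first show that at a rational point it can be evaluated to $b$ bits in time polynomial in $b$ and the input length. After a small perturbation and a permutation, we may assume that $\theta_i-\theta_{i+1}\ge\eta$, where $0<\eta<1$ and $\log(1/\eta)$ is polynomial. By the rearrangement inequality and linear programming duality, we can compute rationals $u_i,v_j$ with $u_i+v_j\ge\theta_i\ell_j$ and equality for $i=j$. The bialternant formula becomes
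\[
e^{-\lam\cdot\theta}s_\lam(e^\theta)\prod_{i<j}(1-e^{\theta_j-\theta_i})=\det\big(e^{\theta_i\ell_j-u_i-v_j}\big).
\]
The matrix has entries in $[0,1]$, and the left side is at least $(\eta/2)^{m^2}$. Polynomially many bits of each entry therefore determine the logarithm of the determinant to the required accuracy.

Now restrict to $\theta_m=0$, and put $M=m^2\log(N+1)$. The partial sum inequalities all have slack at least $1$, so summation by parts gives $\Phi(\theta)\ge\max_i\theta_i-\min_i\theta_i$. Since $\Phi(0)\le M$, the minimizer satisfies $|h|_\infty\le M$ and $\Phi(h)\le M$. For $i\le n$, the content $\mu+e_i-e_m$ has a positive Kostka number and hence probability at least $e^{-2M}$. It follows that $\Sigma\succeq e^{-2M}I$.

Moving $h$ by at most $1/(4N)$ in the sup norm changes every probability by a factor at most $2$. On this neighbourhood, therefore, $\frac12\Sigma\preceq\nabla^2\Phi\preceq2\Sigma$. By convexity, the neighbourhood contains every $\theta$ with
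\[
\Phi(\theta)\le\Phi(h)+e^{-2M}/(100N^2).
\]
The ellipsoid method~\cite{GLS} finds such a $\theta$ in polynomial time. The third partial derivatives of $\Phi$ are bounded by $N^3$, so finite differences give a symmetric matrix $\widehat\Sigma$ within $1/2$ of $\nabla^2\Phi(\theta)$ in operator norm. Then
\[
\Phi(\theta)-\tfrac12\log\det(I+\widehat\Sigma)=\log\cpc(\lam,\mu)-\Gamma+O(m).
\]
Output a power of $2$ within a constant factor of the exponential of this number. Theorem~\ref{thmMain} gives the stated guarantee.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corZero}]
If $\lam$ is constant, then $\omega=0$ and $K_{\lam\mu}=1$. Otherwise the pair is interior, and $h=0$ by symmetry. The capacity is then $s_\lam(1,\dots,1)$, which is the stated product by Weyl's dimension formula. The Casimir operator of $\mathfrak{sl}_m$ acts on the representation by the scalar $\omega$. Taking its trace gives $\Var(\theta\cdot Y)=s|\theta|^2$ whenever $\sum_i\theta_i=0$, where $s=\omega/(m^2-1)$. Hence $\det(I+\Sigma)=(1+s)^{m-2}(1+s/m)$, and the corollary follows from Theorem~\ref{thmMain}.
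\end{proof}

\end{document}
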